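# Small exotic 4-manifolds from two twists of a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Akhmedov's theorem that $3\mathbb{CP}^2\#7\overline{\mathbb{CP}}{}^2$ and $\mathbb{CP}^2\#5\overline{\mathbb{CP}}{}^2$ have minimal symplectic exotic copies. We twist the product of a surface and a torus in its two directions, blow up, and take one symplectic sum. Simple connectivity follows from the monodromy relations. Minimality and exoticness both follow from one inequality.

## 1. Introduction

**Theorem.** *For every $n\ge1$ there is a closed simply connected symplectic 4-manifold $X_n$ that is homeomorphic to*
$$(2n-1)\,\mathbb{CP}^2\,\#\,(2n+3)\,\overline{\mathbb{CP}}{}^2$$
*and contains no smoothly embedded sphere of square $-1$. In particular, $X_n$ is minimal and is not diffeomorphic to this connected sum.*

The cases $n=2$ and $n=1$ are the two main theorems of Akhmedov [A].

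### Previous work

The first exotic $\mathbb{CP}^2\#5\overline{\mathbb{CP}}{}^2$ is due to Park, Stipsicz and Szabó [PSS]. Akhmedov found the first symplectic one, and the first exotic $3\mathbb{CP}^2\#7\overline{\mathbb{CP}}{}^2$. The latter takes four symplectic sums, Matsumoto's Lefschetz fibration, and presentations for the fundamental groups of several surface complements.

The simplest earlier proofs that I know are those of Akhmedov, Baykur and Park [ABP, §§3.3–3.5].

- For $n=1$ they sum two copies of $T^4\#2\overline{\mathbb{CP}}{}^2$ and perform four Luttinger surgeries. They then identify the result with a sum of two blown-up torus bundles.
- For $n=2$ they first build an exotic $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$ and then sum it with $T^4\#2\overline{\mathbb{CP}}{}^2$. Altogether this takes four pieces, three sums and six Luttinger surgeries.

They deduce minimality from Usher's theorem [U], and exoticness from the irreducibility theorem of Hamilton and Kotschick [HK].

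Baldridge and Kirk [BK] also obtain both cases by Luttinger surgery, and [ABBKP] covers all $n$. Other constructions of an exotic $\mathbb{CP}^2\#5\overline{\mathbb{CP}}{}^2$ appear in [SS] and, using Heegaard Floer homology, in [LP]. Smaller exotic manifolds are now known [AP, B], but their blow-ups are not minimal and so do not give the theorem.

### What is new

The existence statement is known. The contribution is its proof, which is simpler in three ways.

1. **One sum gives every case.** The summands come from an $F$-bundle over $T^2$ and a $T^2$-bundle over $F$, where $F$ has genus $n$. The case $n=2$ needs no intermediate exotic manifold. No Luttinger surgery, knot group or Lefschetz fibration appears.
2. **No meridians, push-offs or framings have to be computed.** The two bundles share an open set that carries both fundamental groups, and the sum is performed inside it. So both sets of monodromy relations hold among the same generators.
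3. **The theorems of Usher and Hamilton–Kotschick are not needed**, nor is any theory of pseudoholomorphic curves. The construction supplies two surfaces for which the adjunction inequality forces a single basic class up to sign.

For $n=1$, the building blocks and the exchange of fibre with section are those of [ABP, §3.3], developing an idea used in [A]. In that case only the description and the verification are simplified. For $n\ge2$ the construction appears to be new. Bounding basic classes by the adjunction inequality is a standard technique (see [FPS, ABP]), as is reflection in a $(-1)$-sphere (see [FM]).

## 2. Quoted results

We identify $H_2$ with $H^2$, and write $e$ and $\sigma$ for the Euler characteristic and the signature. Besides textbook topology and symplectic blow-up, the proof uses only the following general results.

**Symplectic sum** [G, MW]. Suppose two closed symplectic 4-manifolds contain copies of the same closed connected symplectic surface $\Sigma$, with tubular neighbourhoods $\Sigma\times D^2$. Remove the interiors of these neighbourhoods and glue the boundaries by $(x,\theta)\mapsto(x,-\theta)$. The result has a symplectic form that induces the given orientations on both halves, and for which a parallel copy of $\Sigma$ is symplectic.

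**Freedman's theorem** [F]. Closed simply connected smooth oriented 4-manifolds with isomorphic intersection forms are homeomorphic.

**Basic classes** [W, M]. Let $X$ be a closed simply connected smooth oriented 4-manifold with $b^+$ odd and $2e+3\sigma>0$. A characteristic class $\kappa$ is *basic* if its Seiberg–Witten moduli space has nonnegative expected dimension, that is,
$$\kappa^2\ge 2e+3\sigma, \tag{1}$$
and its Seiberg–Witten invariant, computed with a small perturbation, is nonzero. This is independent of the metric even when $b^+=1$, because $\kappa^2>0$ excludes reducible solutions (see [Sz]).

- **(SW1)** Orientation-preserving diffeomorphisms permute the basic classes.
- **(SW2)** [KM] If $\kappa$ is basic and $C$ is an embedded closed connected oriented surface of genus $g\ge1$ and square zero, then $|\kappa\cdot C|\le 2g-2$.
- **(SW3)** [T1, T2] The canonical class $K$ of a symplectic form $\omega$ is basic if $b^+>1$, or if $b^+=1$ and $K\cdot[\omega]>0$.

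The condition in (SW3) for $b^+=1$ is the usual one. Taubes obtains the value $\pm1$ after perturbing by $r\omega$ with $r\gg0$. The wall lies at a value of $r$ with the sign of $-K\cdot[\omega]$, so it is not crossed as $r$ decreases to $0$.

## 3. The construction

Let $F$ be a closed oriented surface of genus $n$, and let $T$ be a torus. Give each an area form and a small Darboux disc $\Delta\subset\mathbb C$, disjoint from the handles and centred at the base point $0$.

Let $a_1,b_1,\dots,a_n,b_n$ be the standard generators of $\pi_1F$. In the $i$-th handle take simple closed curves $\alpha_i,\beta_i$ that are parallel to $a_i,b_i$ and meet once. Thus $\alpha_i$ crosses $b_i$ once, $\beta_i$ crosses $a_i$ once, and each misses the remaining generators. On $T$, call the corresponding generators $s,t$ and the corresponding curves $\alpha,\beta$.

### The monodromies

With suitable signs, the Dehn twist about $\alpha_i$ sends $b_i\mapsto b_ia_i$, and the twist about $\beta_i$ sends $a_i\mapsto a_ib_i^{-1}$. Each fixes all the other generators. We take the twists to be shears of annuli, so that they preserve area.

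Twist about $\beta_i$ and then about $\alpha_i$ in every handle of $F$, and do the same on $T$. This gives area-preserving diffeomorphisms $\varphi$ of $F$ and $\psi$ of $T$. Both are the identity on $\Delta$, and
$$\varphi_*(a_i)=b_i^{-1},\qquad \varphi_*(b_i)=b_ia_i,\qquad \psi_*(s)=t^{-1},\qquad \psi_*(t)=ts .$$

### Two twists of the product

- Let $M_1$ be $F\times T$, cut along $F\times\beta$ and reglued by $\varphi\times\mathrm{id}$. It is an $F$-bundle over $T$.
- Let $M_2$ be $F\times T$, cut along $\beta_1\times T$ and reglued by $\mathrm{id}\times\psi$. It is a $T$-bundle over $F$.

Both inherit the product symplectic form. Cutting and regluing preserves $e$ and, by Novikov additivity, $\sigma$. Hence $e(M_j)=\sigma(M_j)=0$.

Neither operation changes the set
$$U=(F\times\Delta)\cup(\Delta\times T),$$
because each cut misses one of its two parts and the regluing is the identity on the other. So **$U$ lies in both $M_1$ and $M_2$, with the same symplectic form.**

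The set $U$ deformation retracts to the cross $(F\times 0)\cup(0\times T)$. In each $M_j$ this cross is the union of a fibre and a section. Therefore $\pi_1U=\pi_1F*\pi_1T$ surjects onto $\pi_1M_j$, and loops in the section act on loops in the fibre by the monodromy. We choose the directions of the regluings so that
$$\text{in }\pi_1M_1:\qquad sa_is^{-1}=b_i^{-1},\qquad sb_is^{-1}=b_ia_i,\qquad ta_1=a_1t; \tag{2}$$
$$\text{in }\pi_1M_2:\qquad a_1sa_1^{-1}=t^{-1},\qquad a_1ta_1^{-1}=ts. \tag{3}$$
The last relation in (2) holds because $t$ misses $\beta$, and so has trivial monodromy.

### The sum

Let $V\subset\Delta\times\Delta$ be a small ball about the origin. Smooth the cross by replacing $zw=0$ with $zw=\varepsilon\rho(z,w)$, where $\rho$ is a bump function supported inside $V$ and equal to $1$ near the origin. For small $\varepsilon>0$ the new surface is holomorphic near the origin and $C^1$-close to the cross elsewhere, so it is symplectic. It is the connected sum of $F$ and $T$, and has genus $n+1$ and square $2$.

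Blow up two points of this surface inside $V$. This turns $U$ into $\widehat U$ and each $M_j$ into $\widehat M_j\supset\widehat U$. The proper transform $\Sigma\subset\widehat U$ is symplectic and has square zero.

Fix a thin tubular neighbourhood $\nu\cong\Sigma\times D^2$ in $\widehat U$ whose normal discs outside $V$ are the obvious ones, lying in slices $p\times T$ or $F\times q$. Any framing will do. Put $W_j=\widehat M_j\setminus\operatorname{int}\nu$ and define
$$X=X_n=W_1\cup_{\partial\nu}W_2,\qquad\text{glued by }(x,\theta)\mapsto(x,-\theta).$$
This is a symplectic sum, so $X$ is symplectic. Since $e(\widehat M_j)=2$, $\sigma(\widehat M_j)=-2$ and $e(\Sigma)=-2n$, we have
$$e(X)=4n+4,\qquad \sigma(X)=-4,\qquad 2e(X)+3\sigma(X)=8n-4>0. \tag{4}$$

## 4. The homeomorphism type

**Lemma 1.** *$X$ is simply connected.*

*Proof.* An exceptional sphere meets $\Sigma$ transversely once, so the meridian of $\Sigma$ bounds a disc in $W_j$. Hence $\pi_1W_j=\pi_1\widehat M_j=\pi_1M_j$. By van Kampen's theorem, $\pi_1X$ is the pushout of
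$$\pi_1M_1\longleftarrow\pi_1\Sigma\longrightarrow\pi_1M_2 .$$
Both arrows factor through the same map $\pi_1\Sigma\to\pi_1\widehat U=\pi_1F*\pi_1T$. This map is onto, because it is induced by pinching the neck of the connected sum. Thus $\pi_1X$ is generated by $a_i,b_i,s,t$, and both (2) and (3) hold in it.

Since $t$ commutes with $a_1$, the second relation in (3) gives $s=1$, and then the first gives $t=1$. Now (2) reads $a_i=b_i^{-1}$ and $b_i=b_ia_i$. Hence $a_i=b_i=1$ for all $i$. ∎

By (4) and Lemma 1, $b^+(X)=2n-1$ and $b^-(X)=2n+3$. The intersection form is odd, since its signature is not divisible by $8$. Being odd and indefinite, it is diagonalizable over $\mathbb Z$. By Freedman's theorem, $X$ is homeomorphic to $(2n-1)\mathbb{CP}^2\#(2n+3)\overline{\mathbb{CP}}{}^2$.

## 5. There is no sphere of square −1

**Lemma 2.** *$X$ has at most one basic class up to sign.*

*Proof.* Choose $p,q\in\Delta$ so that the slices $p\times T$ and $F\times q$ stay away from $V$. Each slice lies in $\widehat U$ and meets $\nu$ in one normal disc. Its punctured copies in $W_1$ and $W_2$ therefore join to form a closed surface in $X$. Their orientations match, because the gluing reverses the meridian.

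The slice $p\times T$ gives a surface $A$ of genus $2$, and $F\times q$ gives a surface $B$ of genus $2n$. Moving $p$ or $q$ gives disjoint parallel copies. The surfaces $A$ and $B$ meet only at the two copies of $(p,q)$, positively at each. Thus
$$A^2=B^2=0,\qquad A\cdot B=2.$$

For each $i=2,\dots,n$, the half $W_2$ also contains two pairs of tori of square zero,
$$(\alpha_i\times\alpha,\ \beta_i\times\beta)\qquad\text{and}\qquad(\alpha_i\times\beta,\ \beta_i\times\alpha).$$
Indeed, these tori miss both $U$ and the cut $\beta_1\times T$. In particular they miss $A$ and $B$. The two tori of a pair meet transversely once. Tori from different pairs either lie over different handles or share a circle factor, which can be pushed off itself, so they have intersection number zero.

Together with $(A,B)$, these pairs span $2n-1$ mutually orthogonal hyperbolic planes in $H_2(X;\mathbb R)$. Since $b^+=2n-1$, their orthogonal complement $N$ is negative definite.

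Let $\kappa$ be basic, and put $x=\kappa\cdot A$ and $y=\kappa\cdot B$. By (SW2), $\kappa$ is orthogonal to all the tori, $|x|\le2$, and $|y|\le4n-2$. Hence $\kappa=\frac y2A+\frac x2B+v$ with $v\in N$. Now (1) and (4) give
$$8n-4\ \le\ \kappa^2\ =\ xy+v^2\ \le\ xy\ \le\ 2(4n-2)\ =\ 8n-4 .$$
Equality holds throughout, so $v=0$ and $(x,y)=\pm(2,\,4n-2)$. That is, $\kappa=\pm\big((2n-1)A+B\big)$. ∎

**Proof of the Theorem.** We first check that the canonical class $K$ is basic. For $n\ge2$ this is (SW3). For $n=1$ we have $b^+=1$, and must verify that $K\cdot[\omega]>0$. Both $K^2=2e+3\sigma=4$ and $[\omega]^2$ are positive. A symplectic parallel copy of $\Sigma$ has square zero, with $K\cdot\Sigma=2$ and $[\omega]\cdot\Sigma>0$. A nonzero class of square zero pairs positively with one component of the cone of positive-square classes and negatively with the other. So $K$ and $[\omega]$ lie in the same component, which gives $K\cdot[\omega]>0$.

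Suppose that $E\subset X$ is a smoothly embedded sphere of square $-1$. Then $X$ splits off a summand $\overline{\mathbb{CP}}{}^2$ containing $E$. Complex conjugation on this summand, isotoped to be the identity on a ball, extends to an orientation-preserving diffeomorphism of $X$. It acts on homology by the reflection $u\mapsto u+2(u\cdot E)E$. By (SW1) and Lemma 2,
$$K+2(K\cdot E)E=\pm K .$$
The plus sign gives $K\cdot E=0$, which is impossible because $K$ is characteristic and $E^2$ is odd. The minus sign makes $K$ a multiple of $E$, which is impossible because $K^2>0$.

So $X$ contains no such sphere, and in particular $X$ is minimal. The standard connected sum does contain one, and any diffeomorphism between it and $X$ would preserve orientation, since both have signature $-4$. Thus the two manifolds are homeomorphic, by Section 4, but not diffeomorphic. ∎

**Remark.** If one quotes [U] and [HK], as earlier proofs do, Section 5 can be replaced by the following lines. Each $M_j$ is aspherical, so a $(-1)$-sphere in $\widehat M_j$ is homologous up to sign to an exceptional sphere, and therefore meets $\Sigma$. Also, $\widehat M_j$ is not a sphere bundle, since its signature is $-2$. Usher's theorem says that a sum along a surface of positive genus is minimal under these two conditions. By [HK], a simply connected minimal symplectic 4-manifold is irreducible. So $X_n$ is irreducible, and hence exotic.
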